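\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
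\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Elastic waves outside convex obstacles]
{Local energy decay for elastic waves outside several convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lam\'e system outside finitely many rigid, strictly convex
obstacles in $\R^3$ has a strip free of resonances. We assume the no-eclipse
condition and the negativity of a pressure attached to the rays, which split
into longitudinal and transverse rays at each reflection. The pressure is
always negative for two obstacles, and for any number of obstacles under an
explicit separation condition. Trapped rays may reach the critical angle of
mode conversion. It follows that the local energy of regular data decays
exponentially.
\end{abstract}
\maketitle

\section{Introduction}

When a scatterer traps rays, the rate at which waves leave its neighbourhood
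depends on how unstable the trapped rays are. The basic example is a union of
strictly convex bodies. For acoustic waves, Ikawa showed that the local energy
then decays exponentially if there are two bodies \cite{Ika1}, or several
bodies far enough apart \cite{Ika2}.

We answer here the corresponding question in linear elasticity. Let
$\cO_1,\dots,\cO_J\subset\R^3$, $J\ge2$, be disjoint compact convex sets whose
boundaries $\Gamma_j$ are smooth and have positive Gauss curvature. Put
$\Gamma=\bigcup\Gamma_j$ and $\Omega=\R^3\setminus\bigcup\cO_j$, and let $\nu$
be the unit normal pointing into $\Omega$. The displacement of a homogeneous
isotropic medium clamped along $\Gamma$ solves
\begin{equation}\label{eq:lame}
(\partial_t^2+L)u=0\ \text{ in }\R\times\Omega,\qquad u|_\Gamma=0,\qquad
(u,\partial_tu)|_{t=0}=\bu=(u_0,u_1),
\end{equation}
where $L=-\mu\Delta-(\lambda+\mu)\nabla\dv$, with $\mu>0$ and $\lambda+\mu>0$.
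This system carries longitudinal ($P$) and transverse ($S$) waves, with
slownesses
\[
n_P=(\lambda+2\mu)^{-1/2}<n_S=\mu^{-1/2}.
\]
Fix a ball $\{|x|<R\}$ containing the obstacles, and let $\Omega_R$ be its
intersection with $\Omega$. The local energy is
\[
E_R(u,t)=\frac12\int_{\Omega_R}|\partial_tu|^2+\mu|\nabla u|^2
+(\lambda+\mu)|\dv u|^2\,dx .
\]
For $s\ge0$, we write $\cH^s$ for the closure of $C_c^\infty(\Omega_R;\C^3)^2$
in $H^{1+s}(\R^3)\times H^s(\R^3)$.

The Dirichlet resolvent $\mathsf R(k)=(L-k^2)^{-1}$, $\Im k>0$, continues
meromorphically to $\C$ as an operator $L^2_{\rm comp}\to H^1_{\rm loc}$. Its
poles are the resonances. They are symmetric under $k\mapsto-\bar k$, and none
of them is real, $k=0$ included \cite{IS,Kup}.

Yamamoto \cite{Yam} proved exponential decay of $E_R$ in nontrapping
geometries, such as the exterior of one strictly convex body. For an arbitrary
obstacle, Bellassoued \cite{Bel} obtained an exponentially thin region free of
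resonances and a logarithmic decay rate. To our knowledge no better rate was
known for \eqref{eq:lame} when $J\ge2$. The boundary condition matters: on a
traction-free boundary, Rayleigh waves produce resonances tending to the real
axis even for one convex body \cite{StV}.

The scalar theory does not apply directly, for two reasons. A wave of either
type is reflected as a pair of waves, so the rays form a tree and are not the
orbits of a flow. Moreover, an $S$ ray arriving at the critical angle emits a
$P$ ray tangent to the boundary, and conversely. Trapped rays can therefore
graze the obstacles, however far apart these are.

\medskip
\textbf{Dynamical assumptions.} We always impose Ikawa's no-eclipse condition:
\begin{equation}\label{eq:eclipse}
\cO_j\cap\operatorname{conv}(\cO_i\cup\cO_{i'})=\emptyset
\qquad\text{for } j\notin\{i,i'\}.
\end{equation}
The second assumption involves the amplitudes of geometric optics. For
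$y\in\Gamma$, $\eta\in T_y\Gamma$ and $\sigma\in\{P,S\}$, set
\begin{equation}\label{eq:pi}
\begin{gathered}
\zeta_\sigma=(n_\sigma^2-|\eta|^2)^{1/2}\in\R_+\cup i\R_+,\qquad
\xi_\sigma=\eta+\zeta_\sigma\nu(y),\\
\pi_P(y,\eta)v=\frac{\xi_S\cdot v}{\xi_S\cdot\xi_P}\,\xi_P,\qquad
\pi_S=1-\pi_P .
\end{gathered}
\end{equation}
The dot product is bilinear. The denominator
$b=|\eta|^2+\zeta_P\zeta_S$ satisfies $\Re b\ge n_P^2$ in each of the ranges
$|\eta|\le n_P$, $n_P\le|\eta|\le n_S$ and $|\eta|\ge n_S$. The projections
$\pi_\sigma$ split a boundary displacement into its two outgoing polarizations.

A \emph{letter} $\alpha=(i,j,\sigma)$, $i\ne j$, describes a flight from
$\cO_j$ to $\cO_i$ in the mode $\sigma$. For $y\in\Gamma_j$, $x$ near $\cO_i$
and $\omega=(x-y)/|x-y|$, its travel time and amplitude are
\[
\ell_\alpha(x,y)=n_\sigma|x-y|,\qquad
a_\alpha(x,y)=\frac{(n_\sigma\omega\cdot\nu(y))_+}{|x-y|}\,
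\pi_\sigma(y,n_\sigma\omega_{\tan}).
\]
A \emph{word} of length $N$ is a sequence $w$ of letters
$\alpha_l=(j_l,j_{l-1},\sigma_l)$, $1\le l\le N$. Given $y_0\in\Gamma_{j_0}$
and $y_N\in\Gamma_{j_N}$, the function
$\cL_w=\sum_l\ell_{\alpha_l}(y_l,y_{l-1})$ has a unique minimum over
$(y_1,\dots,y_{N-1})\in\prod_l\Gamma_{j_l}$, and its Hessian $\bH_w$ there is
positive definite (Lemma \ref{lem:rays}). We call this minimum the \emph{ray}
of $w$. Evaluating everything on the ray, we define
\begin{gather*}
A_w=(\det\bH_w)^{-1/2}\,a_{\alpha_N}(y_N,y_{N-1})\cdots a_{\alpha_1}(y_1,y_0),\\
Z_N(\beta)=\sum_{|w|=N}\ \sup_{y_0,y_N}\|A_w\|\,e^{\beta\cL_w},\qquad
\Pr(\beta)=\lim_{N\to\infty}\frac1N\log Z_N(\beta).
\end{gather*}
The pressure $\Pr(0)$ replaces the pressure of $-\frac12\log J^u$, where $J^u$
is the unstable Jacobian, in the scalar theory. Our assumption is
\begin{equation}\label{eq:pressure}
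\Pr(0)<0 .
\end{equation}
If $D$ is the diameter of $\bigcup\cO_j$, then
$\Pr(\beta)\le\Pr(0)+\beta n_SD$ for $\beta\ge0$. So \eqref{eq:pressure} gives
$\Pr(\beta)<0$ whenever $0\le\beta<|\Pr(0)|/(n_SD)$.

Let $d$ be the least distance between two obstacles, and let $\kappa^2$ be the
minimum of the Gauss curvature of $\Gamma$. Proposition \ref{prop:pressure}
shows that, whatever the Lam\'e constants,
\begin{equation}\label{eq:suff}
J=2\quad\text{or}\quad\kappa d>J-1\qquad\Longrightarrow\qquad\Pr(0)<0 .
\end{equation}

\medskip
\textbf{Main results.} Below, $\phi\in C_c^\infty(\R^3)$ is an arbitrary cutoff
and $M$ is an absolute positive integer.

\begin{thm}[Spectral gap]\label{thm:gap}
Let $\beta>0$ satisfy $\Pr(\beta)<0$. There are $k_0,C>0$ such that the region
$|\Re k|\ge k_0$, $-\beta\le\Im k\le1$ contains no resonance, and
\[
\|\phi\,\mathsf R(k)\phi\|_{L^2\to H^1}\le C|k|^M
\quad\text{in this region.}
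\]
\end{thm}

For the scalar Dirichlet Laplacian, such a gap is due to Ikawa
\cite{Ika1,Ika2}; see also G\'erard \cite{Ger} and Burq \cite{Bur1}.
Nonnenmacher and Zworski \cite{NZ} proved it for smooth Hamiltonians with a
hyperbolic trapped set. For scalar waves in the plane, the strip was widened by
Petkov and Stoyanov \cite{PS}, and the pressure condition was removed by
Vacossin \cite{Vac}. All these results concern rays which do not split.

Only finitely many resonances lie above the line $\Im k=-\beta$, and they
describe the solution for large times.

\begin{thm}[Resonance expansion]\label{thm:exp}
Let $\beta>0$ satisfy $\Pr(\beta)<0$, with no resonance on the line
$\Im k=-\beta$. Let $k_1,\dots,k_n$ be the resonances above this line, and put
$s_0=M+3$. For $\bu\in\cH^{s_0}$ and $t\ge1$, the solution of \eqref{eq:lame}
satisfies in $\Omega_R$
\[
u(t)=\sum_{j=1}^ne^{-ik_jt}p_j(t)+r(t),\qquad
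\|r(t)\|_{H^1}+\|\partial_tr(t)\|_{H^1}\le Ce^{-\beta t}\|\bu\|_{\cH^{s_0}} .
\]
Here $p_j$ is a polynomial of degree less than the order of the pole $k_j$,
and its coefficients are bounded in $H^1(\Omega_R)$ by $C\|\bu\|_{\cH^0}$.
\end{thm}

\begin{thm}[Exponential decay of the local energy]\label{thm:decay}
Assume \eqref{eq:pressure}; for instance, assume $J=2$ or $\kappa d>J-1$. Then
$G=\inf\{-\Im k:k\text{ is a resonance}\}$ is positive. If $0<\beta<G$ and
$\Pr(\beta)<0$, then for every $s\in(0,s_0]$
\[
E_R(u,t)\le Ce^{-2\beta st/s_0}\|\bu\|_{\cH^s}^2,\qquad t\ge0 .
\]
Moreover, $\|\phi\,\mathsf R(k)\phi\|_{L^2\to L^2}\le Ck^{-1}\log k$ for real
$k\ge2$.
\end{thm}

\begin{rem*}
Nothing is assumed about the angles of incidence of the trapped rays. On the
other hand, we do not treat configurations that violate \eqref{eq:eclipse} or
\eqref{eq:pressure}, and we do not claim that the strip is the widest possible.
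\end{rem*}

The proof uses G\'erard's reduction to the boundary \cite{Ger,NSZ} and Ikawa's
summation of convex waves over itineraries. The long products of amplitudes are
handled as in the hyperbolic dispersion estimates of \cite{Ana,AN,NZ}, and in
their version with a dissipative weight \cite{Sch}. The new point is the
treatment of mode conversion. At the critical angle the reflection coefficients
have a square root singularity, whose Fourier transform is integrable. This
lets us write each reflection as an absolutely convergent superposition of
oscillatory integral operators with smooth amplitudes and convex phases. For
these operators, stationary phase stays nondegenerate at grazing incidence.

\subsection{Semiclassical reduction}\label{sec:reduction}

By symmetry we may take $\Re k>0$. We write
\[
k=h^{-1}+z,\qquad|\Re z|\le1,\quad-\beta\le\Im z\le1,
\]
with $h>0$ small. All estimates are uniform in $z$.

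Consider one obstacle $\cO_j$ alone. Let $U_\sigma g$ be the outgoing solution
of $(\Delta+k^2n_\sigma^2)v=0$ outside $\cO_j$ with $v|_{\Gamma_j}=g$. On
vectors, $U_\sigma$ acts componentwise. Introduce the boundary operators
\[
\sN_\sigma=\frac hi\partial_\nu U_\sigma,\qquad
\sD_\sigma=\frac hi\nabla_{\Gamma}+\nu\,\sN_\sigma,\qquad
B=\sD_S\cdot\sD_P .
\]
Derivatives of outgoing solutions are outgoing, so
\begin{equation}\label{eq:grad}
U_\sigma\sD_\sigma=\frac hi\nabla U_\sigma .
\end{equation}
The scalar operator $B$ is invertible for small $h$ (Lemma \ref{lem:B}), and we
set
\[
\Pi_Pg=\sD_PB^{-1}(\sD_S\cdot g),\qquad\Pi_S=1-\Pi_P,\qquad
\cU_j=U_P\Pi_P+U_S\Pi_S .
\]
By \eqref{eq:grad}, $U_P\Pi_Pg$ is a gradient. Since $\sD_S\cdot\Pi_Sg=0$, the
field $U_S\Pi_Sg$ is divergence free. Hence $\cU_jg$ is an outgoing solution of
$(L-k^2)v=0$ outside $\cO_j$ with trace $g$. This is a form of the classical
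decomposition into potentials, used microlocally in \cite{StV}.

The interaction between the obstacles is described by the operator
\[
(\cM g)_i=\sum_{j\ne i}(\cU_jg_j)|_{\Gamma_i}
\quad\text{on }L^2(\Gamma;\C^3)=\bigoplus_jL^2(\Gamma_j;\C^3).
\]
The trace of $\sum_j\cU_jg_j$ on $\Gamma$ is $(1+\cM)g$. Theorem \ref{thm:gap}
will be deduced in Section \ref{sec:resolvent} from the following statement.

\begin{thm}\label{thm:semi}
If $\beta>0$ and $\Pr(\beta)<0$, then $1+\cM$ is invertible for small $h$, and
$\|(1+\cM)^{-1}\|_{L^2\to L^2}\le Ch^{-2}$.
\end{thm}

\section{Boundary dynamics and spectral gap}

\subsection{Branching rays and topological pressure}\label{sec:rays}

Take two consecutive flights, with modes $\sigma,\sigma'$ and directions
$\omega,\omega'$, whose endpoints lie anywhere in the obstacles. By
\eqref{eq:eclipse}, $\omega\neq\omega'$. By compactness there is
$c_0\in(0,n_S-n_P]$ such that
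\begin{equation}\label{eq:c0}
|n_{\sigma'}\omega'-n_\sigma\omega|\ge c_0 .
\end{equation}
For a flight from $y\in\Gamma_j$ to $x\in\Gamma_i$, the normal momenta at
departure and at arrival are
\[
q^+(x,y)=n_\sigma\omega\cdot\nu(y),\qquad
q^-(x,y)=-n_\sigma\omega\cdot\nu(x).
\]
A negative value means that the segment crosses the corresponding obstacle.

\begin{lem}\label{lem:sign}
Suppose that two consecutive flights meet at a point of $\Gamma$ where
$n_\sigma\omega$ and $n_{\sigma'}\omega'$ have the same tangential part $\eta$.
Let $q^-$ refer to the first flight and $q^+$ to the second, and put
$m=q^-+q^+$. Then $|m|\ge c_0$. If $\sigma=\sigma'$, then $q^-=q^+=m/2$. If
$\sigma\ne\sigma'$, the normal momentum of the $S$ flight has the sign of $m$
and modulus at least $c_0$.
\end{lem}

\begin{proof}
We have $n_{\sigma'}\omega'-n_\sigma\omega=m\nu$, so $|m|\ge c_0$. The rest
follows from $|q^-|=\zeta_\sigma$, $|q^+|=\zeta_{\sigma'}$ and
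$\zeta_S^2-\zeta_P^2=n_S^2-n_P^2\ge c_0^2$.
\end{proof}

We shall need rays for slightly perturbed travel times. A function $\Phi$ on
$\cO_i\times\cO_j$ is an \emph{admissible phase} for $\alpha=(i,j,\sigma)$ if
it is smooth and convex, and if the gradient and the Hessian of
$\Phi-n_\sigma|x-y|$ have norm at most $c_0/4$. In particular $\ell_\alpha$ is
admissible. We write $\II>0$ for the second fundamental form of $\Gamma$, and
recall that for some $c>0$
\begin{equation}\label{eq:convex}
-\nu(y)\cdot(y'-y)\ge c|y'-y|^2,\qquad y\in\Gamma_j,\ y'\in\cO_j .
\end{equation}

\begin{lem}\label{lem:rays}
There is $c_1>0$ with the following property. Let $\Phi_1,\dots,\Phi_N$ be
admissible phases for the letters of a word, let $y_0\in\Gamma_{j_0}$ and
$y_N\in\cO_{j_N}$, and put $\cL=\sum_l\Phi_l(y_l,y_{l-1})$.
\begin{enumerate}
\item[(i)] $\cL$ has a unique minimum on $\prod_{0<l<N}\cO_{j_l}$. It is
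characterized by $y_l\in\Gamma_{j_l}$ and $\nabla_{y_l}\cL=-m_l\nu(y_l)$ with
$m_l>0$, for $0<l<N$.
\item[(ii)] At the minimum, the Hessian $\bH$ of $\cL$ on
$\prod_{0<l<N}\Gamma_{j_l}$ satisfies $c_1\le\bH\le c_1^{-1}$.
\item[(iii)] Cutting the ray at an interior vertex gives two rays. Their
Hessians satisfy $\det\bH\ge c_1^2\det\bH'\det\bH''$.
\item[(iv)] The minimal value $\psi_N(y_N)$ is a smooth convex function of
$y_N$. Moreover $\det\bH=\prod_{0<l<N}\det C_l$, where $C_l\ge c_1$ is the
Hessian at $y_l$ of the restriction of
$\psi_l+\Phi_{l+1}(y_{l+1},\cdot)$ to $\Gamma_{j_l}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:c0}, $|\nabla_{y_l}\cL|\ge c_0/2$ everywhere. At a minimum, each
$y_l$ therefore lies on the boundary, and $\nabla_{y_l}\cL=-m_l\nu$ with
$m_l\ge c_0/2$. Conversely, suppose that these relations hold with $m_l>0$.
Convexity and \eqref{eq:convex} give
$\cL(y')\ge\cL(y)+c\sum m_l|y_l'-y_l|^2$. This proves (i).

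The form $\bH$ is the sum of the restriction of $D^2\cL\ge0$ and of
$\bigoplus m_l\II$. It is block tridiagonal with bounded blocks. This proves
(ii), and the ray depends smoothly on its endpoints by the implicit function
theorem.

The two pieces in (iii) are rays by (i). The quotient
$\det\bH/(\det\bH'\det\bH'')$ is the determinant of a $2\times2$ Schur
complement of $\bH$, and Schur complements inherit the lower bound $c_1$.

Finally, $\psi_N$ is a partial minimum of a convex function, hence convex. The
$C_l$ are the Schur complements obtained by eliminating $y_1,y_2,\dots$ in turn.
\end{proof}

Part (iii) gives $Z_{N+N'}\le c_1^{-1}Z_NZ_{N'}$, so the limit defining
$\Pr(\beta)$ exists. We now prove \eqref{eq:suff}.

\begin{prop}\label{prop:pressure}
One has $\Pr(0)\le\log\frac{J-1}{\kappa d}$. If $J=2$, then also
$\Pr(0)\le-\log(1+2\kappa d)$.
\end{prop}

\begin{proof}
Consider a ray with $A_w\ne0$. Index the quantities attached to the $l$-th
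flight by $l$, and let $r_l$ be its length. Every $q_l^+$ is positive. Hence
the range of $a_{\alpha_l}$ is $\C\omega_l$ if $\sigma_l=P$, and is
$\omega_l^\perp$ if $\sigma_l=S$.

We claim that $q_l^->0$ for $l<N$. Otherwise, since $m_l>0$, Lemma
\ref{lem:sign} forces $\sigma_l=P$ and $\sigma_{l+1}=S$. Then
$n_P\omega_l=\xi_P$ at $y_l$. This vector is annihilated by $\pi_S$, so
$A_w=0$, a contradiction.

At a vertex, write $\eta=|\eta|e$ with $e$ a unit tangent vector, and put
\[
\mathbf p^\pm=\frac{\eta\pm\zeta_P\nu}{n_P},\qquad
\mathbf s^\pm=\frac{|\eta|\nu\mp\zeta_Se}{n_S},\qquad
\mathsf r=\frac{|\eta|^2-\zeta_P\zeta_S}{b}.
\]
The incident polarizations are spanned by $\mathbf p^-$ for a $P$ flight, and
by $\mathbf s^-$ and $\nu\times e$ for an $S$ flight. From \eqref{eq:pi},
$\pi_S$ fixes $\nu\times e$, and
\begin{align*}
\pi_P\mathbf p^-&=\mathsf r\,\mathbf p^+,&
\pi_S\mathbf p^-&=-\frac{2|\eta|\zeta_Pn_S}{n_Pb}\,\mathbf s^+,\\
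\pi_S\mathbf s^-&=\mathsf r\,\mathbf s^+,&
\pi_P\mathbf s^-&=\frac{2|\eta|\zeta_Sn_P}{n_Sb}\,\mathbf p^+ .
\end{align*}
Here $|\mathsf r|\le1$, also when $\zeta_P$ is imaginary. For an incident
polarization $v$ at $y_l$ we conclude that
\[
|\pi_{\sigma_{l+1}}v|\le\gamma_l\,\frac{n_{\sigma_{l+1}}}{n_{\sigma_l}}
\Big(\frac{q_l^-}{q_{l+1}^+}\Big)^{1/2}|v|,
\]
where $\gamma_l=1$ if the mode is unchanged, and
$\gamma_l=2|\eta|\sqrt{\zeta_P\zeta_S}/b\le1$ otherwise. The ratios of
slownesses telescope, and Lemma \ref{lem:rays}(iv) gives
\begin{equation}\label{eq:Aw}
\|A_w\|\le C\prod_{0<l<N}
\frac{\gamma_l\,(q_l^-q_{l+1}^+)^{1/2}}{r_{l+1}(\det C_l)^{1/2}} .
\end{equation}
Since $\psi_l$ is convex,
\begin{equation}\label{eq:Cl}
C_l\ge m_l\II+\frac{n_{\sigma_{l+1}}}{r_{l+1}}
(1-\omega_{l+1}\otimes\omega_{l+1})\big|_{T_{y_l}\Gamma}.
\end{equation}
In particular $(\det C_l)^{1/2}\ge\kappa m_l\ge2\kappa(q_l^-q_{l+1}^+)^{1/2}$.
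Each factor in \eqref{eq:Aw} is thus at most $1/(2\kappa d)$. There are
$J(2J-2)^N$ words, and the first bound follows.

Now let $J=2$. Compare the ray with the path whose interior vertices are the
endpoints of the shortest segment between the obstacles. Minimality gives
$\sum_l(r_l-d)\le C$. The shortest segment is unique and is normal to both
obstacles. So, for any neighbourhood of this segment, the number of flights
outside that neighbourhood is bounded independently of the ray.

At normal incidence, a conversion has $\gamma_l=0$. Without conversion,
\eqref{eq:Cl} bounds the factor in \eqref{eq:Aw} by
$\theta=(1+2\kappa d)^{-1}$. Hence, for every $\epsilon>0$, a word with $q$
conversions satisfies
$\|A_w\|\le C_\epsilon(\theta+\epsilon)^{N-1-q}\epsilon^q$. Summing over the
words gives $Z_N(0)\le4C_\epsilon(\theta+2\epsilon)^{N-1}$.
\end{proof}

\subsection{The evolution from boundary to boundary}

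For $\alpha=(i,j,\sigma)$, let $K_\alpha(x,y)$ be the kernel of the operator
$U_\sigma\Pi_\sigma$ attached to $\cO_j$. We take $y\in\Gamma_j$, and $x$ in a
small fixed neighbourhood of $\cO_i$. The kernel of $\cM$ on
$\Gamma_i\times\Gamma_j$ is $K_{(i,j,P)}+K_{(i,j,S)}$. The next proposition is
proved in Appendix \ref{app}. We call a function \emph{negligible} if it is
$O(h^\infty)$ in $C^\infty$.

\begin{prop}\label{prop:kernel}
Let $\delta>0$, and let $h$ be small enough depending on $\delta$.
\begin{enumerate}
\item[(i)] There is a probability space $(T_\alpha,\varrho_\alpha)$ such that,
up to a negligible term,
\[
K_\alpha=\frac1{2\pi ih}\Big(e^{i\ell_\alpha/h}a_{\alpha,*}
+\int_{T_\alpha}e^{i\Phi_{\alpha,t}/h}a_{\alpha,t}\,d\varrho_\alpha(t)\Big).
\]
The phases are real. The functions $a_{\alpha,*}$, $a_{\alpha,t}$ and
$h^{-1/4}(\Phi_{\alpha,t}-\ell_\alpha)$ are bounded in $C^\infty$, uniformly in
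$h$ and $t$, and
\[
\|a_{\alpha,*}-e^{iz\ell_\alpha}a_\alpha\|_{C^0}\le\delta,\qquad
\|a_{\alpha,t}\|_{C^0}\le\delta .
\]
\item[(ii)] $K_\alpha$ is negligible on compact subsets of $\{q^+<0\}$.
\item[(iii)] If $\sigma=S$, then $\Pi_P[K_\alpha(\cdot,y)|_{\Gamma_i}](x)$ is
negligible on compact subsets of $\{q^-<0\}$. Here $\Pi_P$ is attached to
$\cO_i$.
\end{enumerate}
\end{prop}

Part (iii) says that an $S$ wave produces no $P$ wave on the shadow side of an
obstacle. By (i), $\cM$ is compact, and
$\|\cM\|_{L^2\to H^s}\le C_sh^{-1-s}$ for $s\ge0$.

Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-c_0/8,\infty)$ and to $0$
on $(-\infty,-c_0/4]$. On $\Gamma_i\times\Gamma_j$, put
\[
\chi_\alpha=\chi(q^+)\ \text{ if }\sigma=P,\qquad
\chi_\alpha=\chi(q^+)\chi(q^-)\ \text{ if }\sigma=S .
\]
Let $\cT$ be the operator obtained from $\cM$ by replacing each $K_\alpha$ with
$\chi_\alpha K_\alpha$.

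\begin{lem}\label{lem:shadow}
$\|\cM(\cM-\cT)\|_{L^2\to L^2}=O(h^\infty)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:kernel}(ii), the kernel of $\cM-\cT$ is given, up to
negligible terms, by the functions
\[
f_y(x)=\big(1-\chi(q^-(x,y))\big)K_\alpha(x,y),\qquad\alpha=(i,j,S).
\]
We show that both $U_S\Pi_Sf_y$ and $U_P\Pi_Pf_y$ are negligible on the
obstacles other than $\cO_i$. All bounds will be uniform in $y$.

The first function is $\int_{\Gamma_i}K_{\alpha'}(x',x)f_y(x)\,dx$, with
$\alpha'$ of mode $S$. By Proposition \ref{prop:kernel}(i) and integration by
parts, only small neighbourhoods of the critical points of
$\ell_{\alpha'}(x',\cdot)+\ell_\alpha(\cdot,y)$ contribute. At a critical point
in $\supp f_y$ we have $q^-<0$. Lemma \ref{lem:sign} then gives
$q^+(x',x)\le-c_0/2$, so $K_{\alpha'}$ is negligible nearby.

For the second function, recall that $\Pi_P$ is microlocal (Lemma
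\ref{lem:B}). The semiclassical wave front set of $\Pi_Pf_y$ therefore consists
of points $(x,\eta)$ with $\eta=n_S\omega_{\tan}$ and $q^-(x,y)<0$. If
$|\eta|\le n_P$ at such a point, then $q^-\le-c_0$. Thus
$f_y=K_\alpha(\cdot,y)$ near $x$, and $\Pi_Pf_y$ is negligible near $x$ by
Proposition \ref{prop:kernel}(iii). So the wave front sets of $\Pi_Pf_y$ and of
$\sN_P\Pi_Pf_y$ lie in $\{|\eta|>n_P\}$. The kernels in Green's formula
\eqref{eq:green} for $U_P$ oscillate at frequencies $|\eta|\le n_P$, and the
claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:semi}}

The main estimate is the following. Its proof occupies Section \ref{sec:disp}.

\begin{prop}[Dispersion estimate]\label{prop:disp}
Let $\rho>e^{\Pr(\beta)}$. There are $C,h_0>0$ such that
\[
\|\cT^N\|_{L^2\to L^2}\le Ch^{-1}\rho^N\qquad
\text{for all }N\ge0\text{ and }h\le h_0 .
\]
\end{prop}

If $\Pr(\beta)<0$, we may take $\rho<1$. The Neumann series then gives
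$\|(1+\cT)^{-1}\|\le Ch^{-1}$. Next,
\[
(1+\cM)\big(1-\cM(1+\cT)^{-1}\big)=1-\cM(\cM-\cT)(1+\cT)^{-1},
\]
and the right side is $1+O(h^\infty)$ by Lemma \ref{lem:shadow}. So $1+\cM$ has
a right inverse of norm $O(h^{-2})$. Since $\cM$ is compact, this is a
two-sided inverse. Theorem \ref{thm:semi} is proved. \qed

\section{Resonance expansion and energy decay}

\subsection{Resolvent estimates}\label{sec:resolvent}

We prove Theorem \ref{thm:gap}. Let
$G_\sigma(x,y)=e^{ikn_\sigma|x-y|}/(4\pi|x-y|)$. The free Lam\'e resolvent
$\mathsf R_0(k)$ has kernel
\[
\mu^{-1}G_S\,\mathrm{Id}+k^{-2}\nabla_x\otimes\nabla_x(G_S-G_P),
\]
and is polynomially bounded from $L^2_{\rm comp}$ to $H^2_{\rm loc}$ in
horizontal strips. For $F\in C_c^\infty(\Omega;\C^3)$, put
\begin{equation}\label{eq:res}
v=\mathsf R_0(k)F-\sum_j\cU_jg_j,\qquad
g=(1+\cM)^{-1}\big((\mathsf R_0(k)F)|_\Gamma\big).
\end{equation}
The operators $\Pi_\sigma$, $\cU_j$ and $\cM$ depend only on $k$, since the
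powers of $h$ cancel. By Theorem \ref{thm:semi}, $v$ is holomorphic in $k$ near
the region $\Re k\ge k_0$, $-\beta\le\Im k\le1$. It solves $(L-k^2)v=F$ and
vanishes on $\Gamma$. When $\Im k>0$ it decays exponentially, so
$v=\mathsf R(k)F$. By continuation this identity holds in the whole region.
Since $F$ ranges over a dense set, the region contains no pole.

The operator $(1+\cM)^{-1}=1-\cM(1+\cM)^{-1}$ is polynomially bounded on
$H^{3/2}(\Gamma)$. So are $\Pi_\sigma:H^{3/2}\to H^{-1/2}$ and
$U_\sigma:H^{-1/2}\to L^2_{\rm loc}$, by Appendix \ref{app}. Thus
\eqref{eq:res} gives a polynomial bound for $\phi\,\mathsf R(k)\phi$ on $L^2$,
for every $\phi$. Pairing the equation with $|\phi|^2\bar v$ upgrades it to a
bound from $L^2$ to $H^1$. None of the exponents depends on $\beta$ or on the
obstacles. \qed

\subsection{Resonance expansion}

We prove Theorem \ref{thm:exp} by the usual cutoff in time, as in \cite{Sch}.
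By density we may take $\bu$ smooth. Let $\vartheta\in C^\infty(\R)$ vanish for
$t\le0$ and equal $1$ for $t\ge1$. Then
\[
(\partial_t^2+L)(\vartheta u)=F,\qquad F=\vartheta''u+2\vartheta'\partial_tu .
\]
By finite speed of propagation, $F$ is supported in a fixed bounded subset of
$[0,1]\times\overline\Omega$. Its transform $\widehat F(k)=\int e^{ikt}F\,dt$
is entire. Conservation of energy, applied to the time derivatives of $u$,
gives for each integer $s\ge0$
\[
\|\widehat F(k)\|_{L^2}\le C_s(1+|k|)^{-s}\|\bu\|_{\cH^s},\qquad
-\beta\le\Im k\le1 .
\]
For $t\ge1$ we have
\[
u(t)=\frac1{2\pi}\int_{\Im k=1}e^{-ikt}\,\mathsf R(k)\widehat F(k)\,dk .
\]
Take $s=M+3$. By Theorem \ref{thm:gap}, $\mathsf R(k)\widehat F(k)$ is
$O(|k|^{-3})$ in $H^1(\Omega_R)$ at infinity in the strip. We may therefore
move the contour to $\Im k=-\beta$. The residues give the terms
$e^{-ik_jt}p_j(t)$. The remaining integral and its time derivative converge
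absolutely, and both are $O(e^{-\beta t}\|\bu\|_{\cH^{s_0}})$. \qed

\subsection{Decay of the local energy}

We prove Theorem \ref{thm:decay}. By Theorem \ref{thm:gap}, some strip below
the real axis contains only finitely many resonances. None is real, so $G>0$.

For $\beta<G$ the sum in Theorem \ref{thm:exp} is empty, which gives the decay
for $s=s_0$. Conservation of energy gives $E_R(u,t)\le C\|\bu\|_{\cH^0}^2$.
Since $\Omega_R$ is smooth and bounded, the spaces $\cH^s$ form an
interpolation scale, and the estimate for $0<s<s_0$ follows.

For the last assertion we use the maximum principle, as in \cite{Bur2}. Fix a
large real $k$, and consider
$Q(\tau)=e^{-(\tau-k)^2}\phi\,\mathsf R(\tau)\phi$ in the strip
$-\beta\le\Im\tau\le1/\log k$. On the lower edge, $\|Q\|\le Ck^M$. On the upper
edge, self-adjointness gives $\|\mathsf R(\tau)\|\le(|\tau|\Im\tau)^{-1}$, so
$\|Q\|\le Ck^{-1}\log k$. In the three lines inequality at $\tau=k$, the lower
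edge has weight $O(1/\log k)$. Hence $\|Q(k)\|\le Ck^{-1}\log k$. \qed

\section{Dispersion estimate for branching rays}\label{sec:disp}

It remains to prove Proposition \ref{prop:disp}. Choose $\rho_1$ with
$e^{\Pr(\beta)}<\rho_1<\rho$, and then $N_0$ such that
\begin{equation}\label{eq:N0}
c_1^{-1}Z_{N_0}(\beta)<\rho_1^{N_0}.
\end{equation}
The parameter $\delta$ of Proposition \ref{prop:kernel} is chosen next, and $h$
last.

\subsection{Decomposition into operators with convex phases}

An \emph{extended letter} is a pair $(\alpha,t)$ with
$t\in T_\alpha\sqcup\{*\}$. We give this set the measure $\varrho_\alpha$ plus
a unit mass at $*$, and put $\Phi_{\alpha,*}=\ell_\alpha$. An extended word
$\bw$ is a word with a choice of $t_l$ for each letter. The symbol
$\int_{|\bw|=N}d\bw$ denotes summation over the words of length $N$ and
integration over the $t_l$. We write
\[
\Phi_l=\Phi_{\alpha_l,t_l},\qquad f_l=\chi_{\alpha_l}a_{\alpha_l,t_l}.
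\]

Only the values of $\Phi_{\alpha,t}$ on $\Gamma_i\times\Gamma_j$ enter $\cT$,
so we are free to choose its extension. Each $\cO_j$ has a smooth defining
function $\varphi_j$ whose Hessian is positive definite on $\cO_j$. For
$t\ne*$, extend $\Phi_{\alpha,t}-\ell_\alpha$ to $\cO_i\times\cO_j$ as a
function which is $O(h^{1/4})$ in $C^\infty$. Then add
$h^{1/8}(\varphi_i(x)+\varphi_j(y))$. For small $h$ the resulting phase is
convex, and it differs from $\ell_\alpha$ by $O(h^{1/8})$ in $C^\infty$. It is
therefore admissible, and Lemma \ref{lem:rays} applies to every extended word.

Using these rays, define
\[
\mathsf A(\bw)=\sup_{y_0,y_N\in\Gamma}(\det\bH)^{-1/2}
\|f_N(y_N,y_{N-1})\cdots f_1(y_1,y_0)\|,\qquad
\mathsf Z_N=\int_{|\bw|=N}\mathsf A(\bw)\,d\bw .
\]

\begin{lem}\label{lem:Z}
If $\delta$ is small enough, then $\mathsf Z_N\le C\rho_1^N$ for all $N$ and
all small $h$.
\end{lem}

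\begin{proof}
We have $|e^{iz\ell_\alpha}|\le e^{\beta\ell_\alpha}$ and
$0\le\chi_\alpha\le1$. The words with all $t_l=*$ thus contribute at most
$Z_{N_0}(\beta)+C_{N_0}\delta$ to $\mathsf Z_{N_0}$. Every other word contains
an amplitude of norm at most $\delta$, and these words contribute at most
$C_{N_0}\delta$. The constants do not depend on $\delta$.

By \eqref{eq:N0}, we can fix $\delta$ so that
$c_1^{-1}\mathsf Z_{N_0}\le\rho_1^{N_0}$. The lemma follows because
$\mathsf Z_{N+N'}\le c_1^{-1}\mathsf Z_N\mathsf Z_{N'}$, by Lemma
\ref{lem:rays}(iii).
\end{proof}

From now on $\delta$ is fixed. Constants may depend on it, but not on $h$, $N$,
$\bw$ or $y_0$.

\subsection{Evolution of the phases}

Fix $\bw$ and $y_0$. For $x\in\cO_{j_l}$, let $g_l(x)$ be the last vertex
before $x$ on the ray of the first $l$ letters joining $y_0$ to $x$. Thus
$g_1=y_0$, and the ray of $\bw$ ending at $x$ has vertices
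$y_l(x)=g_{l+1}\circ\dots\circ g_N(x)$.

\begin{lem}\label{lem:deriv}
There is $\theta\in(0,1)$ such that
$|\partial_x^\gamma y_l(x)|\le C_\gamma\theta^{N-l}$ for $|\gamma|\ge1$.
Moreover, $\nabla\psi_N$ is bounded in $C^\infty$.
\end{lem}

\begin{proof}
Write $\bH^{-1}=c_1\sum_{n\ge0}(1-c_1\bH)^n$. The $n$-th term has norm at most
$(1-c_1^2)^n$, and its $(l,l')$ block vanishes if $|l-l'|>n$. As in \cite{DMS},
this gives
\[
\|(\bH^{-1})_{ll'}\|\le C\theta^{|l-l'|},\qquad\theta=1-c_1^2/2 .
\]
Use normal coordinates on $\Gamma$ at the vertices, and differentiate the
equations $\partial_{y_l}\cL=0$ with respect to $x=y_N$. We obtain
$\bH\,\partial_x^\gamma y=Y_\gamma$.

For $|\gamma|=1$, the vector $Y_\gamma$ is bounded and supported at $l=N-1$,
which proves the claim. For $|\gamma|\ge2$, the $l$-th component of $Y_\gamma$
is a sum, with bounded coefficients, of products of at least two derivatives of
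$y_{l-1},y_l,y_{l+1}$ of order less than $|\gamma|$. By induction it is
$O(\theta^{2(N-l)})$, and
\[
\sum_{l'<N}\theta^{|l-l'|}\theta^{2(N-l')}\le C\theta^{N-l}.
\]
Finally, $\nabla\psi_N(x)=(\nabla_x\Phi_N)(x,y_{N-1}(x))$.
\end{proof}

\subsection{Reflection of a convex wave}

The cutoffs $\chi_\alpha$ ensure that the ray is the only critical point which
contributes. For $x\in\Gamma_{j_{l+1}}$, set
\[
W_{l+1}(x)=(\det C_l)^{-1/2}f_{l+1}(x,g_{l+1}(x)),
\]
where $C_l$ is computed on the ray ending at $x$. By Lemmas \ref{lem:rays} and
\ref{lem:deriv}, the $W_l$ are bounded in $C^\infty$. Let
\[
S_l=\{y\in\Gamma_{j_l}:(y,g_l(y))\in\supp\chi_{\alpha_l}\}.
\]

\begin{lem}\label{lem:step}
If $v$ is a smooth matrix-valued function supported in $S_l$, then
\begin{multline*}
\frac1{2\pi ih}\int_{\Gamma_{j_l}}e^{i(\Phi_{l+1}(x,y)+\psi_l(y))/h}
f_{l+1}(x,y)v(y)\,dy\\
=e^{i\psi_{l+1}(x)/h}\big(\cD^0_{l+1}v+h\cD^1_{l+1}v\big)(x)
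+O(h^2\|v\|_{C^6}).
\end{multline*}
Here $\cD_{l+1}^0v=W_{l+1}\,(v\circ g_{l+1})$, and $\cD^1_{l+1}$ is a linear
operator, uniformly bounded from $C^{n+2}$ to $C^n$ for every $n$. Both
$\cD^0_{l+1}v$ and $\cD^1_{l+1}v$ are supported in $S_{l+1}$.
\end{lem}

\begin{proof}
Consider two consecutive flights which lie in the supports of their cutoffs and
have the same tangential momentum. Suppose that $m\le-c_0$. By Lemma
\ref{lem:sign}, either the second flight has $q^+\le-c_0/2$, or the first is an
$S$ flight with $q^-\le-c_0$. The cutoffs exclude both cases, so $m\ge c_0$.

Let $F=\Phi_{l+1}(x,\cdot)+\psi_l$. This function is convex on $\cO_{j_l}$, and
its minimum is at $y_*=g_{l+1}(x)$. At a point $y$ in the support of the
integrand, write
\[
\nabla F(y)=-m\nu(y)+\nabla_\Gamma F(y).
\]
Up to $O(h^{1/8})$, this vector equals
$n_{\sigma_l}\omega-n_{\sigma_{l+1}}\omega'$, where $\omega,\omega'$ are the
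directions of the flights $g_l(y)\to y\to x$. By the first paragraph and
compactness, there is $c>0$ such that $|\nabla_\Gamma F(y)|\le c$ implies
$m\ge c_0/2$. In that case convexity and \eqref{eq:convex} give
\[
0\ge F(y_*)-F(y)\ge c'|y_*-y|^2-|\nabla_\Gamma F(y)|\,|y_*-y| .
\]
Therefore $|\nabla_\Gamma F(y)|\ge c''|y-y_*|$ on the whole support.

The Hessian at $y_*$ is $C_l\ge c_1$, and the derivatives of $F$ are uniformly
bounded by Lemma \ref{lem:deriv}. Stationary and nonstationary phase
\cite[Theorems 7.7.1 and 7.7.5]{Hor} now give the expansion. Its terms are
differential operators applied to $f_{l+1}(x,\cdot)v$ and evaluated at $y_*$.
This proves the statement on supports.
\end{proof}

The lemma does not require $g_{l+1}$ to be a local diffeomorphism, nor the
mixed Hessian of $\Phi_{l+1}$ to be invertible. For this reason grazing $P$
flights need no separate treatment.

\subsection{The ansatz for $N$ flights}

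Define amplitudes $v_l^0,v_l^1$, supported in $S_l$, by
\[
v_1^0=f_1(\cdot,y_0),\quad v_1^1=0,\qquad
v_{l+1}^0=\cD_{l+1}^0v_l^0,\quad
v_{l+1}^1=\cD_{l+1}^0v_l^1+\cD_{l+1}^1v_l^0 .
\]

\begin{lem}\label{lem:amp}
For all $N\ge1$,
\[
\int_{|\bw|=N}\sup_{y_0}\big(\|v_N^0\|_{C^6}+\|v_N^1\|_{C^6}\big)\,d\bw
\le CN^{16}\rho_1^N .
\]
\end{lem}

\begin{proof}
For $1\le l<l'$, we have along the ray ending at $y_{l'}$
\begin{equation}\label{eq:run}
(\cD_{l'}^0\cdots\cD_{l+1}^0v)(y_{l'})
=W_{l'}(y_{l'})\cdots W_{l+1}(y_{l+1})\,v(y_l).
\end{equation}
By Lemma \ref{lem:rays}(iii) and (iv), the matrix product on the right has norm
at most $c_1^{-1}\mathsf A(\bw')$. Here $\bw'$ consists of the letters
$l+1,\dots,l'$ of $\bw$.

Differentiate \eqref{eq:run} at most $n$ times. In each term of Leibniz's
formula, at most $n$ of the factors $W$ are differentiated. These factors are
$O(1)$ by Lemma \ref{lem:deriv}, and the derivatives of $v(y_l)$ are
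$O(\|v\|_{C^n})$. The remaining factors form consecutive runs, to which the
preceding bound applies.

The function $v_N^0$ is of the form \eqref{eq:run}. The function $v_N^1$ is a
sum of compositions containing exactly one factor $\cD^1$. To bound such a
composition in $C^6$, we use $n=6$ after that factor and $n=8$ before it. Mark
the first letter, the position of $\cD^1$, and the positions of the
differentiated factors. This marks at most $16$ letters, so
\[
\|v_N^0\|_{C^6}+\|v_N^1\|_{C^6}\le
C\sum_{\substack{I\subset\{1,\dots,N\}\\|I|\le16}}\ \prod_{\bw'}\mathsf A(\bw').
\]
The product runs over the nonempty pieces left when the letters in $I$ are
removed from $\bw$. We integrate each piece separately and apply Lemma
\ref{lem:Z}. Each $I$ then contributes at most $C\rho_1^N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:disp}}

Put $\cW_0=1$. For $N\ge1$, let $\cW_N$ be the operator with kernel
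\[
\frac1{2\pi ih}\int_{|\bw|=N}e^{i\psi_N(x)/h}(v_N^0+hv_N^1)(x)\,d\bw
\]
in the variables $(x,y_0)$. Each word contributes on
$\Gamma_{j_N}\times\Gamma_{j_0}$. By Proposition \ref{prop:kernel}(i) and
Lemmas \ref{lem:step} and \ref{lem:amp}, for $N\ge1$
\[
\cT\cW_{N-1}=\cW_N+\cR_N,\qquad
\|\cW_N\|\le Ch^{-1}N^{16}\rho_1^N,\qquad
\|\cR_N\|\le ChN^{16}\rho_1^N .
\]
The norms on $L^2$ have been bounded here by the suprema of the kernels.
Iterating the identity gives
\[
\cT^N=\cW_N+\sum_{l=1}^N\cT^{N-l}\cR_l .
\]
Let $X_N=\max_{0\le l\le N}\rho^{-l}\|\cT^l\|$. Since $\rho_1<\rho$, we obtain
$X_N\le C'h^{-1}+C'hX_N$, with $C'$ independent of $N$ and $h$. If
$C'h\le1/2$, then $X_N\le2C'h^{-1}$. This is the required estimate. \qed

\appendix

\section{Semiclassical analysis outside one convex obstacle}\label{app}

In this appendix $\Gamma$ is the boundary of a single obstacle. We use the
semiclassical calculus of \cite{Zw}, with left quantization in coordinates. An
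operator is called \emph{microlocal} if it is polynomially bounded in $h^{-1}$
between Sobolev spaces and its semiclassical wave front relation is contained
in the diagonal.

For symbols on $T^*\R^2$ with a fixed compact support, let $S$ be the class of
families bounded in $C^\infty$. Let $S^{1/2}_g$ be the class defined by
\begin{equation}\label{eq:class}
|\partial_{\eta_1}^l\partial_{y,\eta_2}^\gamma r(y,\eta)|\le
C_{l\gamma}(h^{2/3}+|\eta_1|)^{1/2-l}.
\end{equation}

We rely on the following standard facts about the \emph{scalar} Dirichlet
problem. They come from the Melrose--Taylor parametrix \cite{MT}. For its form
with a large complex parameter, see \cite{Ger}, the appendix of \cite{StV}, and
\cite{SjV}.

\begin{prop}\label{prop:scalar}
Let $k=h^{-1}+z$, with $z$ bounded and $h$ small. Then $U_\sigma$ is
holomorphic in $k$, and polynomially bounded from $H^{-1/2}(\Gamma)$ to
$L^2_{\rm loc}$. The operator $\sN_\sigma$ is microlocal of order one and equal
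to its transpose. Moreover:
\begin{enumerate}
\item[(a)] Away from the glancing set $\Sigma_\sigma=\{|\eta|=n_\sigma\}$, it
is pseudodifferential with principal symbol $\zeta_\sigma$. For large $|\eta|$,
its symbol has an expansion $\sum_lh^lb_l(y,\eta,(hkn_\sigma)^2)$. The
functions $b_l(y,\eta,E)$ do not depend on $\sigma$, are smooth for
$|E|<|\eta|^2$, and satisfy $b_l(y,t\eta,t^2E)=t^{1-l}b_l(y,\eta,E)$.
\item[(b)] Let $v$ be a polynomially bounded solution of
$(\Delta+k^2n_\sigma^2)v=0$ in a neighbourhood of $\Gamma$ in $\R^3$. Suppose
that every covector $\xi$ in its wave front set above $y\in\Gamma$ satisfies
$\xi\cdot\nu(y)>0$. Then $\sN_\sigma(v|_\Gamma)-\frac hi\partial_\nu v$ is
negligible near $y$.
\item[(c)] Near each point of $\Sigma_\sigma$, there is a microlocally
invertible Fourier integral operator $\sF$, whose canonical transformation maps
$\{\eta_1=0\}$ to $\Sigma_\sigma$, such that $\sF^{-1}\sN_\sigma\sF=\Op(r)$
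microlocally with $r\in S_g^{1/2}$.
\end{enumerate}
\end{prop}

In (c), the symbol has the form $h^{1/3}r_1\Theta(h^{-2/3}\eta_1)+hr_2$. Here
$r_1,r_2\in S$, and $\Theta$ is an outgoing Airy quotient, which is a symbol of
order $1/2$. Only \eqref{eq:class} is used below.

The sets $\Sigma_P$ and $\Sigma_S$ are disjoint. Cover their union by finitely
many charts as in (c). Let $\mathcal A$ be the class of microlocal operators
which are pseudodifferential away from $\Sigma_P\cup\Sigma_S$ and have symbols
in $S+S^{1/2}_g$ in these charts. It contains $\sN_P$, $\sN_S$ and all ordinary
pseudodifferential operators. It is an algebra: no derivative in $y$ causes a
loss in \eqref{eq:class}, so the $l$-th term of the composition formula lies in
$h^{l/3}(S+S_g^{1/2})$.

\begin{lem}\label{lem:B}
For small $h$, $B$ is invertible, and $B^{-1}\in\mathcal A$ has order zero.
Hence $\Pi_\sigma\in\mathcal A$ has order at most two, and its principal symbol
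away from the glancing sets is $\pi_\sigma$.
\end{lem}

\begin{proof}
By \eqref{eq:grad}, $\sD_P\cdot\sD_P=(hkn_P)^2$. Therefore
\[
B=(hkn_P)^2+\nu\cdot(\sN_S-\sN_P)\sD_P .
\]
By (a), $\sN_S-\sN_P$ has order $-1$ at fibre infinity. So $B\in\mathcal A$ has
order zero. Away from the glancing sets its principal symbol is
$n_P^2+(\zeta_S-\zeta_P)\zeta_P=b$. Since $\Re b\ge n_P^2$, it is elliptic
there, fibre infinity included.

In a glancing chart, its symbol is $b_0+r$ with $b_0\in S$ and
$r\in S_g^{1/2}$. The term $r$ is small near $\eta_1=0$. By comparison with
$b$, both $b_0$ and $b_0+r$ are bounded away from zero there. Consequently
$(b_0+r)^{-1}\in b_0^{-1}+S_g^{1/2}$, and the usual iteration gives a
microlocal inverse in $\mathcal A$.

A microlocal partition of unity now gives left and right inverses modulo
$O(h^\infty)$. The assertions about $\Pi_\sigma$ follow from its definition.
\end{proof}

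\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Green's formula, continued analytically from $\Im k>0$, reads
\begin{equation}\label{eq:green}
U_\sigma g(x)=\int_\Gamma\partial_{\nu_y}G_\sigma(x,y)\,g(y)
-\frac ihG_\sigma(x,y)\,\sN_\sigma g(y)\,dy .
\end{equation}
Thus $hK_\alpha(x,\cdot)$ is obtained by applying the transposes of
$\Pi_\sigma$ and $\sN_\sigma\Pi_\sigma$ to two functions of the form
$e^{i\ell_\alpha(x,\cdot)/h}c(x,\cdot)$, with $c$ bounded in $C^\infty$.

(i) Let $Q\in\mathcal A$ be either of these two operators, and let
$\epsilon>0$ be small. Use a microlocal partition of unity, and cut the
$S_g^{1/2}$ parts of the symbols at $|\eta_1|\sim\epsilon$. Modulo
$O(h^\infty)$, this writes $Q$ as $Q_*$ plus a fixed number of terms
$\sF\Op(r)\sF^{-1}$. Each $r$ is supported in $\{|\eta_1|\le\epsilon\}$, and
satisfies \eqref{eq:class} uniformly for $h^{2/3}\le\epsilon$.

The operator $Q_*$ is an ordinary pseudodifferential operator. Its symbol
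differs from $\pi_\sigma$, respectively $\zeta_\sigma\pi_\sigma$, by
$O(\epsilon^{1/2})+o(1)$ on compact sets as $h\to0$. The terms $Q_*$ produce
$(2\pi ih)^{-1}e^{i\ell_\alpha/h}a_{\alpha,*}$. To compute the amplitude, note
that the symbols are evaluated at
$\eta=-d_y\ell_\alpha=n_\sigma\omega_{\tan}$, where $\zeta_\sigma=|q^+|$. So
\eqref{eq:green} gives
\[
a_{\alpha,*}=e^{iz\ell_\alpha}\,\frac{q^++|q^+|}{2|x-y|}\,\pi_\sigma
+O(\epsilon^{1/2})+o(1)
=e^{iz\ell_\alpha}a_\alpha+O(\epsilon^{1/2})+o(1).
\]

For the other terms, write
$r(y,\eta)=\int\widehat r(y,\tau,\eta_2)e^{i\tau\eta_1}d\tau$. Decompose $r$
dyadically according to the size $\varsigma$ of $h^{2/3}+|\eta_1|$. The
transform of the piece of size $\varsigma$ is
$O(\varsigma^{3/2}(1+\varsigma|\tau|)^{-l})$ for every $l$, and so are its
derivatives in $(y,\eta_2)$. Summing over $\varsigma$, we find
\[
|\partial_{y,\eta_2}^\gamma\widehat r|\le C_\gamma\,\mathsf m(\tau),\qquad
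\mathsf m(\tau)=\min(\epsilon^{3/2},|\tau|^{-3/2}),\qquad
\int\mathsf m(\tau)\,d\tau=6\epsilon^{1/2}.
\]
The same bounds show that the range $|\tau|\ge h^{-3/4}$ contributes
$O(h^\infty)$. After inserting a fixed cutoff in $\eta_1$, we obtain
\[
\sF\Op(r)\sF^{-1}=\int_{|\tau|\le h^{-3/4}}
\sF\Op(r_\tau)\,e^{h\tau\partial_{y_1}}\sF^{-1}\,\mathsf m(\tau)\,d\tau
+O(h^\infty),
\]
where the $r_\tau$ are bounded in $S$, uniformly in $\tau$ and $\epsilon$.

The operator $e^{h\tau\partial_{y_1}}$ is the translation by $h\tau$, and
$|h\tau|\le h^{1/4}$. The integrand is therefore a Fourier integral operator,
with uniformly bounded symbol, which quantizes the flow of a fixed Hamiltonian
at time $h\tau$. We extend this Hamiltonian to a compactly supported function
on $T^*\Gamma$. By the WKB construction for short times, the transposed
operator maps $e^{i\ell_\alpha/h}c$ to $e^{i\Phi/h}c'$ plus a negligible term.
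Here $\Phi$ solves a Hamilton--Jacobi equation with initial value
$\ell_\alpha$, so $\Phi-\ell_\alpha=O(h^{1/4})$ in $C^\infty$. The amplitude
$c'$ is uniformly bounded in $C^\infty$.

Normalizing the measures $\mathsf m(\tau)d\tau$ multiplies these amplitudes by
$O(\epsilon^{1/2})$. Taking $\epsilon$ small in terms of $\delta$ proves (i).

(ii) Since $\sN_\sigma$ equals its transpose, the kernel of $U_\sigma$ is
\[
\partial_\nu G_\sigma(x,\cdot)-\frac ih\sN_\sigma G_\sigma(x,\cdot).
\]
The wave front set of $G_\sigma(x,\cdot)$ above $y$ is the covector
$-n_\sigma\omega$. By Proposition \ref{prop:scalar}(b), this kernel is
negligible where $q^+<0$. Applying the microlocal operator ${}^t\Pi_\sigma$
preserves this property.

(iii) Let $v$ be a column of $K_\alpha(\cdot,y)$, with $\sigma=S$. Near
$\cO_i$ it solves $(\Delta+k^2n_S^2)v=0$ and $\dv v=0$. Hence, on $\Gamma_i$,
\[
\sD_S\cdot(v|_{\Gamma_i})
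=\nu\cdot\Big(\sN_S(v|_{\Gamma_i})-\frac hi\partial_\nu v\Big).
\]
By (i), the wave front set of $v$ above $x$ is contained in $\{n_S\omega\}$.
By Proposition \ref{prop:scalar}(b), the right side is negligible where
$q^-<0$. Applying the microlocal operator $\sD_PB^{-1}$ gives (iii).
\end{proof}

\end{document}
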